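# Connectivity Labeling under One Color Fault: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connectivity labeling for one color fault gives each vertex and each color of a graph $G$ a short label, so that the labels of $u$, $v$ and $c$ reveal whether $u$ and $v$ stay connected when color $c$ is deleted. Petruschka, Sapir and Tzalik [DISC '24] determined the optimal label length for every topology, up to a logarithmic factor. They showed that $O(\mathsf{bp}(G)\log n)$ bits suffice and $\Omega(\mathsf{bp}(G))$ bits are necessary, where $\mathsf{bp}(G)$ is the *ball packing number*.

We give a shorter, self-contained proof. The upper bound comes from one rule: number the centers of a maximal ball packing first, and send each vertex to the smallest vertex near it. The rule covers connected and disconnected graphs alike. In the lower bound, one inequality replaces the appeal to communication complexity. Both arguments work at every radius, so they also determine the trade-off between vertex labels and color labels, up to a logarithmic factor.

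## 1 Introduction

A fault-tolerant labeling scheme splits a connectivity data structure among the elements of a graph. A query names two vertices and some failed elements, and must be answered from their labels alone. Courcelle and Twigg [CT07] introduced such schemes. In general graphs, polylogarithmic labels are known for any number of edge faults [DP21, LPS26], and $\mathrm{poly}(f,\log n)$-bit labels for $f$ vertex faults [PPP24].

In the *color fault* model [PST24a], the edges or vertices are colored arbitrarily, and all elements of a color fail together. One fault may then remove much of the graph, and polylogarithmic labels no longer suffice. Petruschka, Sapir and Tzalik [PST24b] showed that for one color fault the worst-case label length is $\tilde\Theta(\sqrt n)$. Their main theorem gives more, namely *universal optimality*: on every topology, their scheme is within a logarithmic factor of the best scheme designed for that topology alone. This note simplifies the proof of that theorem.

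**Related Work.** The closest work is [PST24b], and we know of no later proof of its main theorem. We keep three of its ideas.

- A vertex stores the answers for the colors on a short path to an *anchor*, and a color stores the answers for the anchors.
- Components are named by their smallest vertex, so the smallest vertex of a component of $G$ needs no stored answers.
- The hard instances are obtained by coloring the layers of disjoint balls.

Our other tools are classical. A maximal packing yields a covering at twice the radius, as in the $k$-center algorithm of Hochbaum and Shmoys [HS85]. Bonato and Kamali [BK19] use this fact for graph burning, also balancing the number of balls against their radius. Our counting step is the exponential-moment argument behind Massart's finite class lemma [Mas00]. In effect, it reproves the indexing lower bound [KNR99] in one line.

### 1.1 Our Results

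The ball packing number $\mathsf{bp}(G)$ is the largest $r$ for which $G$ has $r$ disjoint balls, each reaching radius exactly $r$ (Definition 3.1). We prove the main theorem of [PST24b], which is Theorem 1.1 of the arXiv version and is stated formally there as Theorems 3.5 and 3.6.

**Theorem 1.1** ([PST24b]). *The following hold both for edge-colored and for vertex-colored multigraphs, connected or not.*

1. *There is a deterministic connectivity labeling scheme for one color fault that assigns $O((\mathsf{bp}(G)+1)\log n)$-bit labels on every $n$-vertex graph $G$, and answers queries in $O(1)$ time.*
2. *For every topology $G$, every scheme for the colorings of $G$ needs labels of at least $\mathsf{bp}(G)/75$ bits. This holds even if the scheme is randomized and its query algorithm knows $G$.*

The "$+1$" matters only when no two vertices are adjacent, since otherwise $\mathsf{bp}(G)\ge 1$.

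The main simplification is in the upper bound. The original proof first grows a set of anchors and then extracts a ball packing from it. We start from the packing and let the vertex numbering select the anchors. This removes the anchor-selection process, its analysis, and the separate treatment of disconnected graphs. In the lower bound the instances are unchanged, but the protocol and the external theorem are no longer needed. Table 1 compares the proofs.

| Step | [PST24b] | This note |
|---|---|---|
| Choosing anchors | Iterative process with distance thresholds $1,2,3,\dots$ | Smallest vertex within distance $2r$ |
| Bounding their number | Discard half, shrink the radii, verify that the balls are disjoint and proper | The definition of $\mathsf{bp}(G)$ |
| Disconnected graphs | Modified process with a second anchor set | The same rule |
| Lower bound | Protocol plus the indexing theorem | One displayed inequality |

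*Table 1: The two proofs of Theorem 1.1.*

Neither of our arguments requires the number of balls to equal their radius. As a result, the scheme is nearly optimal for both kinds of labels simultaneously, which is not stated in [PST24b].

**Corollary 1.2** (Trade-off). *Suppose some scheme for the colorings of a topology $G$ has $b_V$-bit vertex labels and $b_C$-bit color labels. Then our scheme, run at a suitable radius, has $O((b_V+1)\log n)$-bit vertex labels and $O((b_C+1)\log n)$-bit color labels on $G$.*

## 2 Preliminaries

**Colored Graphs.** Let $G$ be an undirected multigraph on $n\ge2$ vertices. Either its edges or its vertices carry colors from a given palette, and we treat the two cases together. Its *topology* is the graph without the colors. The graph $G-c$ is obtained by deleting all elements of color $c$, and a deleted vertex is connected to nothing. In the vertex-colored case, the colors *on a path* include those of its endpoints. Distances and balls always refer to $G$, and $B(v,r)=\{u:\operatorname{dist}(u,v)\le r\}$.

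**Labeling Schemes.** A scheme assigns a binary label $L(\cdot)$ to every vertex and to every color of the palette. From $L(u)$, $L(v)$ and $L(c)$, its query algorithm decides whether $u,v$ are connected in $G-c$. A randomized scheme may use shared randomness, and must answer each query on each coloring correctly with probability at least $2/3$.

**Component IDs.** Given a numbering of the vertices by $1,\dots,n$, let $\mathsf{cid}(v,H)$ be the smallest vertex connected to $v$ in a subgraph $H$, or $0$ if $v\notin H$. Two vertices are connected in $H$ exactly when their IDs are equal and nonzero. It therefore suffices to recover $\mathsf{cid}(v,G-c)$ from $L(v)$ and $L(c)$.

**Dictionaries.** A *word* has $\Theta(\log n)$ bits. Any $s$ key–value pairs of words can be stored in $O(s+1)$ words with $O(1)$ worst-case lookup time, by a deterministic polynomial-time construction [FKS84]. This is the only result we import. It is needed only for the query time, as a plain list gives the same label length.

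## 3 Single Color Fault

We prove both bounds for an arbitrary integer radius $r\ge1$, and choose $r$ in Section 3.3.

### 3.1 A Scheme from Any Maximal Packing

**Definition 3.1** (Ball packing). Following [PST24b], the $r$-ball $B(v,r)$ is *proper* if some vertex is at distance exactly $r$ from $v$. An *$r$-packing* is a collection of pairwise disjoint proper $r$-balls. It is *maximal* if every proper $r$-ball meets one of its members. The *ball packing number* $\mathsf{bp}(G)$ is the largest $r\ge0$ for which there is an $r$-packing with at least $r$ balls.

Fix a maximal $r$-packing with $k\ge0$ balls. Number the vertices so that its centers are $1,\dots,k$, and define the *anchor* of $v$ by
$$a(v)=\min B(v,2r).$$

**Lemma 3.2.** *For every vertex $v$, either $a(v)\le k$ or $a(v)$ is the smallest vertex of its component in $G$.*

*Proof.* If $B(v,r)$ is proper, it meets a ball of the packing, whose center then lies in $B(v,2r)$. Otherwise no shortest path from $v$ has length $r$ or more, so $B(v,2r)$ is the entire component of $v$. ∎

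**Theorem 3.3.** *Given a maximal $r$-packing of $G$ with $k$ balls, one can deterministically assign vertex labels of $O(r)$ words and color labels of $O(k+1)$ words that answer connectivity queries under one color fault in $O(1)$ time.*

*Proof.* ***Labeling.*** Let $P(v)$ be a shortest path from $v$ to $a(v)$.

- $L(v)$ holds $a(v)$ and a dictionary that maps each color $c$ on $P(v)$ to $\mathsf{cid}(v,G-c)$.
- $L(c)$ holds the name of $c$, the number $k$, and the array $\mathsf{cid}(1,G-c),\dots,\mathsf{cid}(k,G-c)$.

***Answering queries.*** If $c$ is on $P(v)$, read $\mathsf{cid}(v,G-c)$ from $L(v)$. Otherwise $P(v)$ survives in $G-c$, so $\mathsf{cid}(v,G-c)=\mathsf{cid}(a(v),G-c)$. If $a(v)\le k$, read this value from $L(c)$. If $a(v)>k$, the value is $a(v)$ itself, by Lemma 3.2.

***Length analysis.*** Each path $P(v)$ carries at most $2r+1$ colors. The $n$ paths together carry at most $n^2$ colors. Give these distinct positive names, and name every other color $0$. Each stored item then fits in a word, whatever the size of the palette. ∎

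### 3.2 A Lower Bound from Any Packing

**Theorem 3.4.** *Let the topology $G$ have an $r$-packing with $k\ge1$ balls. Consider a possibly randomized scheme for the colorings of $G$, with vertex labels of at most $b_V$ bits and color labels of at most $b_C$ bits. Then $b_V>r/75$ or $b_C>k/75$, even if the query algorithm knows $G$.*

*Proof.* ***Coloring.*** Let $s_1,\dots,s_k$ be the centers. *Layer $j$ of ball $i$* is the set of vertices at distance $j$ from $s_i$. Pick $t_i$ in layer $r$ of ball $i$.

Each matrix $X\in\{0,1\}^{k\times r}$ defines a coloring $G_X$ with palette $\{0,\dots,r\}$. Whenever $X_{ij}=1$, give color $j$ to the edges between layers $j-1$ and $j$ of ball $i$ (in the vertex-colored case, to the vertices of layer $j$). Everything else gets color $0$. This is well defined because the balls are disjoint.

Every $s_i$–$t_i$ path takes a step from layer $j-1$ to layer $j$ of ball $i$, so none survives in $G_X-j$ when $X_{ij}=1$. When $X_{ij}=0$, color $j$ is absent from ball $i$, so a shortest $s_i$–$t_i$ path survives. Hence, for $1\le i\le k$ and $1\le j\le r$,
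$$X_{ij}=1\iff s_i \text{ and } t_i \text{ are disconnected in } G_X-j .$$

***Counting.*** Let $Y(X)\in\{0,1\}^{k\times r}$ record the scheme's answers to these $kr$ queries, with $1$ for "disconnected". Write $\operatorname{agr}(X,Y)$ for the number of entries in which two matrices agree. Choose $X$ uniformly at random. By averaging, we can fix all the coins of the scheme so that $\mathbb E_X[\operatorname{agr}(X,Y(X))]\ge 2kr/3$.

Now $Y(X)$ is determined by $2k$ vertex labels and $r$ color labels. There are $2^{b+1}-1\le4^b$ strings of at most $b$ bits, so $Y(X)$ ranges over a set $\mathcal Y$ of size at most $4^{2kb_V+rb_C}$. A *fixed* matrix agrees with $X$ in each entry independently with probability $1/2$. Starting with Jensen's inequality, we get
$$2^{2kr/3}\;\le\;\mathbb E_X\big[2^{\operatorname{agr}(X,Y(X))}\big]\;\le\;\sum_{Y\in\mathcal Y}\mathbb E_X\big[2^{\operatorname{agr}(X,Y)}\big]\;=\;|\mathcal Y|\,(3/2)^{kr}.$$
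Since $2/3-\log_2(3/2)>0.08=6/75$, taking logarithms gives $4kb_V+2rb_C>6kr/75$. This fails if both $b_V\le r/75$ and $b_C\le k/75$. ∎

*Remark.* The proof queries a deleted vertex only in the vertex-colored case with $j=r$. If such queries are disallowed, drop the last column of $X$. For $r\ge2$, the bound then holds with $r-1$ in place of $r$.

### 3.3 Choosing the Radius

*Proof of Theorem 1.1.* For Part 1, apply Theorem 3.3 with $r=\mathsf{bp}(G)+1$. By the definition of $\mathsf{bp}(G)$, a maximal $r$-packing has $k\le\mathsf{bp}(G)$ balls. For Part 2, there is nothing to prove if $\mathsf{bp}(G)=0$. Otherwise apply Theorem 3.4 with $r=k=\mathsf{bp}(G)$. ∎

*Proof of Corollary 1.2.* Take a maximal $r$-packing for $r=75b_V+1$, say with $k$ balls. Theorem 3.4 gives $k\le75b_C$. Apply Theorem 3.3 to the same packing. ∎

*Remark.* The labels can be built in polynomial time without knowing $\mathsf{bp}(G)$. For $r=1,2,\dots$, build a maximal $r$-packing greedily, and use the first one with fewer than $r$ balls. It appears at some $r\le\mathsf{bp}(G)+1$.

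*Remark.* A proper $r$-ball has more than $r$ vertices, so $\mathsf{bp}(G)\le\sqrt n$. A path on at least $r(2r+1)$ vertices has ball packing number at least $r$. The worst-case bounds of $O(\sqrt n\log n)$ and $\Omega(\sqrt n)$ bits follow.

## 4 Conclusion

For one color fault, a single maximal packing supplies both a labeling scheme and the proof that the scheme is nearly optimal. Two questions lie beyond this argument.

- What is the optimal label length for each topology, up to a constant factor rather than a logarithmic one?
- Does some notion of maximal packing play the same two roles for $f\ge2$ faults? For constant $f$, [PST24b] leaves a gap between $\Omega(n^{1-1/(f+1)})$ and $\tilde O(n^{1-1/2^f})$ bits.
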